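\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{$5$-list-coloring planar graphs with precolored vertices at distance twenty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle proved that a planar graph can be colored from lists of size five even if some of its vertices are precolored, provided that these vertices are pairwise at distance at least $20780$. We show that distance $20$ suffices. By an example of Tuza and Voigt, distance at least $5$ is necessary. The main new tool is an inequality with exponentially varying weights for plane graphs that are critical with respect to a precolored path.
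\end{abstract}

\section{Precolorings of planar graphs}

A \emph{list assignment} $L$ gives every vertex $v$ of a graph a set $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring in which each vertex receives a color from its list. A vertex is \emph{precolored} if its list has size one. Planar graphs can always be colored from lists of size five (Thomassen~\cite{Tho94}), but not always from lists of size four (Voigt~\cite{Voi}). Albertson~\cite{Alb} asked whether Thomassen's theorem survives the precoloring of vertices that are far apart. We study the quantitative form of his question.

\begin{problem}\label{prob}
What is the least $d$ such that every planar graph is colorable from lists of sizes one and five whenever the precolored vertices are pairwise at distance at least $d$?
\end{problem}

For ordinary $5$-colorings, distance $4$ suffices~\cite{Alb}. For lists, Tuza and Voigt~\cite{TV} showed that $d\ge5$. After partial results of Axenovich, Hutchinson and Lastrina~\cite{AHL}, the existence of $d$ was established by Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle~\cite{DLMP}, who obtained $d\le 20780$. Postle and Thomas~\cite{PT} extended this theorem to surfaces, and Nevin~\cite{Nev} to distant faces with short lists. To our knowledge, no smaller explicit value has been given. We prove the following.

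\begin{theorem}\label{thm-main}
Let $G$ be a planar graph and let $X$ be a set of its vertices that are pairwise at distance at least $20$. If $|L(v)|=1$ for $v\in X$ and $|L(v)|\ge5$ for all other vertices, then $G$ is $L$-colorable.
\end{theorem}

Thus $5\le d\le20$. We do not determine $d$; in particular, we can neither prove nor disprove that $d=5$.

The proof works with more general lists. A vertex or an edge of a plane graph is \emph{outer} if it is incident with the outer face. A \emph{chord} is a non-outer edge with two outer ends. A \emph{canvas} is a plane graph $G$ with a list assignment $L$, a possibly null path $P=p_0\ldots p_\ell$ that is a subwalk of the boundary of the outer face, and a set $X\subseteq V(G)\setminus V(P)$, such that
\begin{itemize}
\item the vertices of $V(P)\cup X$ are precolored, and the path $P$ is colored properly;
\item the other vertices, called \emph{free}, have lists of size three, four or five; and
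\item free vertices that are not outer have lists of size five.
\end{itemize}
We denote a canvas by its graph and say ``coloring'' for ``$L$-coloring''. A \emph{$k$-vertex} is a free vertex whose \emph{list} has size $k$. An edge is \emph{bad} if it joins two $3$-vertices. We write $\delta(v)$ for the distance from $v$ to $X$. To \emph{remove} a colored vertex means to delete it and to erase its color from the lists of its free neighbors.

We rely on two known results about short paths.

\begin{theorem}[Thomassen~\cite{Tho94}]\label{thm-thom}
Every canvas with $X=\emptyset$ and $\ell\le1$ is colorable.
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak, Lidick\'y, Mohar and Postle~\cite{DLMP}]\label{thm-one}
Let $G$ be a canvas with $X=\{x\}$, $\ell\le1$ and no bad edge, in which no $3$-vertex is adjacent to $x$. Consider only those precolorings of $P$ that are proper on $G[V(P)\cup\{x\}]$.
\begin{itemize}
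\item[\rm(i)] If $\ell=0$, or if $\delta\ge3$ on $P$, then $G$ is colorable.
\item[\rm(ii)] If $\ell=1$, then at most one precoloring of $P$ fails to extend to $G$.
\end{itemize}
\end{theorem}

This is Lemma~19 of~\cite{DLMP} (we use the numbering of the arXiv version), which states that $G$ is colorable unless it contains one of the configurations in Figure~6 of that paper. Each configuration has a precolored edge within distance two of $x$, which gives~(i). Part~(ii) is recorded in the proof of that lemma: $G$ contains at most one maximal configuration, and each configuration excludes just one coloring.

As in~\cite{DLMP}, we color the graph near an end of $P$, and when we come close to a vertex of $X$, we make it part of a longer precolored path. This path must be shortened again before it reaches another vertex of $X$. In~\cite{DLMP}, its movement is controlled by bounding the orders of critical graphs. We give each vertex a weight that decays exponentially with $\delta$, and show that the weight of the path does not increase while it is being shortened.

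Section~\ref{sec-crit} collects facts about critical graphs, and Section~\ref{sec-weight} proves the weighted inequality. In Section~\ref{sec-red} we describe the coloring step and allow one bad edge in Theorem~\ref{thm-one}. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}.

\section{Critical canvases}\label{sec-crit}

A \emph{piece} of a canvas $G$ is a subgraph $R$ with a path $Q$ that is a subwalk of the outer boundary of $R$, such that $R\cap P\subseteq Q$ and $R$ contains every edge incident with $V(R)\setminus V(Q)$. Precoloring $Q$ turns the piece into a canvas. The piece is \emph{trivial} if $R=Q$. A path $Q$ with outer ends can be closed to a curve through the outer face; the piece \emph{split off} by $Q$ is the subgraph drawn on the side of this curve away from $P$.

A canvas $G\ne P$ with $X=\emptyset$ is \emph{critical} if, for every proper subgraph $G'\supseteq P$, some proper precoloring of $P$ (with arbitrary colors) extends to $G'$ but not to $G$. By Theorem~\ref{thm-thom}, a critical canvas has $\ell\ge2$. The next statement follows from Lemmas~6 and~12 of~\cite{DLMP}; its second part rests on a theorem of Thomassen~\cite{Tho07}.

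\begin{lemma}\label{lem-known}
Let $G$ be a critical canvas.
\begin{itemize}
\item[\rm(a)] Every nontrivial piece of $G$ is critical.
\item[\rm(b)] If $\ell=2$, then all inner faces are triangles, all outer free vertices are $3$-vertices, and every vertex is within distance two of $p_1$. If moreover $G$ has no bad edge and $p_0p_2\notin E(G)$, then $G$ consists of $P$ and a $3$-vertex adjacent to $p_0$, $p_1$ and $p_2$.
\end{itemize}
\end{lemma}

An \emph{obstruction} is a canvas $K$ with $X=\emptyset$ that is not colorable, although all its proper subgraphs containing $P$ are. Every obstruction is critical. Either $K$ is $P$ with one more edge, or $P$ is induced and $K-V(P)$ is connected.

Let $p_a$ and $p_b$ be the first and the last vertex of $P$ incident with an edge outside $P$. The \emph{core} of $K$ is the obstruction with path $p_a\ldots p_b$ obtained by deleting the other vertices of $P$. By Theorem~\ref{thm-thom}, we have $b\ge a+2$ and no free vertex is a cut vertex, so the core is $2$-connected. Hence the outer boundary of $K$ consists of $P$ and a path $W$ from $p_0$ to $p_\ell$, which begins with $p_0\ldots p_a$, continues through the outer free vertices, and ends with $p_b\ldots p_\ell$. We call $W$ the \emph{rim} of $K$. A \emph{span} is a subpath of $W$, directed as $W$ is, each of whose internal vertices is a $5$-vertex of $K$ or a vertex of $P$.

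\section{Weighting a precolored path}\label{sec-weight}

Let $\tau=(1+\sqrt5)/2$, so that $\tau^{-1}+\tau^{-2}=1$. Throughout this section, $\mu$ is a positive function on the vertices such that $\mu(u)\le\tau\mu(v)$ whenever $u$ and $v$ are adjacent.

\begin{definition}
The weight of a directed path $Q=q_0\ldots q_k$ is
\[\Phi(Q)=\sum_{i=2}^{k-1}\mu(q_i);\]
note that the first internal vertex is not counted. In a canvas $G$ with $X=\emptyset$, let
\[\omega_G(v)=\begin{cases}
\mu(v)&\text{if $v$ is a $5$-vertex or $v\in V(P)$,}\\
\tau^{-2}\mu(v)&\text{if $v$ is a $4$-vertex,}\\
0&\text{if $v$ is a $3$-vertex,}
\end{cases}\]
and let $S(G)$ be the sum of $\omega_G$ over the outer free vertices. A cycle $C$ is \emph{light} if $\mu\le\tau^7$ on $C$ and $\Phi(C-v)\le1$ for some vertex $v$ of $C$ and some direction of the path $C-v$.
\end{definition}

The following lemma is a weighted counterpart of Theorem~10 of~\cite{DLMP}. Its proof follows the same induction, which goes back to~\cite{Tho94}. That critical graphs stay within logarithmic distance of a precolored cycle was observed by Postle~\cite{Pos}.

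\begin{lemma}\label{lem-weight}
Let $G$ be a critical canvas.
\begin{itemize}
\item[\rm(a)] $S(G)\le\Phi(P)$.
\item[\rm(b)] If $\Phi(P)\le1$ and $\mu(p_1)\le\tau^5$, then every inner face of $G$ lies inside a light cycle of $G$.
\end{itemize}
\end{lemma}

Before the proof, we note a consequence. If (a) holds for the core of an obstruction $K$, then $S(K)\le\sum_{i=a+2}^{b-1}\mu(p_i)$. Adding the vertices of $P$ that lie on the rim $W$, we get
\begin{equation}\label{eq-rim}
\sum_{v\in V(W)\setminus\{p_0,p_1,p_\ell\}}\omega_K(v)\le\Phi(P).
\end{equation}
If $p_1$ is an internal vertex of a span $Q$, then it is the first one. Therefore $\Phi(Q)$ is at most the contribution of the internal vertices of $Q$ to~\eqref{eq-rim}.

\begin{proof}[Proof of Lemma~\ref{lem-weight}]
We use induction on $|E(G)|$. For $\ell=2$, both parts follow from Lemma~\ref{lem-known}(b), so let $\ell\ge3$. When proving (b), we then have $\mu(p_i)\le1$ for $2\le i<\ell$, and so $\mu(p_1)\le\tau$ and $\mu\le\tau^2$ on $P$. Wherever \eqref{eq-rim} is available, we also have $\mu\le\tau$ on the internal vertices of spans. We apply the induction hypothesis to pieces through Lemma~\ref{lem-known}(a); trivial pieces contribute nothing.

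For some precoloring of $P$, the canvas $G$ contains an obstruction $K$. Suppose first that the core of $K$ is not $G$. Then the lemma holds for the core, and \eqref{eq-rim} holds for $K$. Cut the rim at the set $D$ of its free vertices that are outer in $G$. This gives spans $Q_i$, which split off pieces $R_i$ of $G$. By induction and~\eqref{eq-rim},
\[S(G)\le\sum_{v\in D}\omega_K(v)+\sum_iS(R_i)\le\sum_{v\in D}\omega_K(v)+\sum_i\Phi(Q_i)\le\Phi(P).\]
Every inner face of $G$ lies in an inner face of the core or of some $R_i$, so (b) follows by induction too.

We may thus assume that $G$ is a $2$-connected obstruction. If $G=P+p_0p_\ell$, both parts are clear. Otherwise, the vertex $v$ following $p_0$ on the rim is free. In part (b), $\mu(v)\le\tau^3$.

\medskip\noindent
\textbf{Case 1: $|L(v)|\ge4$.}
By minimality, the color of $p_0$ belongs to $L(v)$. Erase it from $L(v)$ and delete the edge $p_0v$. The result is an obstruction $G'$, and $\omega_G(v)-\omega_{G'}(v)\le\tau^{-1}\mu(v)$. Let $C$ bound the inner face of $G$ at $p_0v$. The rim of $G'$ arises from that of $G$ by replacing $p_0v$ with $C-p_0v$. Since it is a path, the internal vertices of $C-p_0v$ belong to $P$ or are not outer in $G$. So $C-p_0v$ is a span of $G'$. In part (b), it follows that $C$ is light, and the other inner faces are covered by induction.

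For (a), let $u$ precede $v$ on the rim of $G'$. If $u\ne p_1$, then $u$ contributes $\mu(u)\ge\tau^{-1}\mu(v)$ to \eqref{eq-rim} for $G'$, and (a) follows. Suppose that $u=p_1$. The core of $G'$ then has the path $p_1\ldots p_\ell$, of weight $\Phi(P)-\mu(p_2)$. If $v$ is a $4$-vertex of $G$, then (a) follows, since $\omega_G(v)=\tau^{-2}\mu(v)\le\mu(p_2)$.

If $v$ is a $5$-vertex of $G$, repeat the operation with the edge $p_1v$ in the core of $G'$, and let $u'$ precede $v$ on the new rim. By \eqref{eq-rim} and by induction, respectively,
\begin{align*}
S(G)-\mu(v)&\le\Phi(P)-\mu(u')-\mu(p_2)&&\text{if $u'\ne p_2$,}\\
S(G)-\mu(v)&\le\Phi(P)-\mu(p_2)-\mu(p_3)&&\text{if $u'=p_2$.}
\end{align*}
On each right-hand side we subtract the weights of a neighbor of $v$ and of a vertex within distance two of $v$. Their sum is at least $(\tau^{-1}+\tau^{-2})\mu(v)=\mu(v)$, which proves (a).

\medskip\noindent
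\textbf{Case 2: $|L(v)|=3$ and $v$ is adjacent to $p_i$ for some $i\ge1$.}
Then $G$ is the union of the disk bounded by $vp_0\ldots p_i$ and the piece $R$ split off by $Q=vp_i\ldots p_\ell$. We have $S(G)=S(R)\le\Phi(Q)\le\Phi(P)$. In part (b), the cycle $vp_0\ldots p_i$ is light, and induction applies to $R$.

\medskip\noindent
\textbf{Case 3: $|L(v)|=3$ and $p_0$ is the only neighbor of $v$ in $P$.}
Let $v'$ follow $v$ on the rim. A chord at $v$ would split off a critical piece with a path of length one, so the neighbors of $v$ other than $p_0$ and $v'$ are not outer. Call them \emph{children}. Choose two colors in $L(v)\setminus L(p_0)$, erase them from the lists of the children, and delete $v$. The resulting canvas is not colorable, since one of the two colors would be available for $v$. Let $K$ be an obstruction in it, with rim $W$. By the minimality of $G$, it contains a child.

Let $c_0=p_0$, and let $c_1,\ldots,c_r$ be the children in $K$, in their order along $W$. By planarity, no free vertex before $c_r$ on $W$ is outer in $G$. Hence each path $c_{i-1}Wc_i$ is a span. In part (b), it forms a light cycle with $v$, because $\mu(c_i)\le\tau^4$.

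Cut the path $vc_rWp_\ell$ at its internal free vertices that are outer in $G$. All the resulting paths are spans, except for the first, which is the edge $vc_r$ followed by a span. The weight of this first path counts only internal vertices of that span, since $c_r$ is its first internal vertex. As $\omega_G(v)=0$, the computation at the beginning of the proof gives $S(G)\le\Phi(P)$. The pieces split off by these paths contain all the remaining inner faces, and (b) applies to them by induction.
\end{proof}

\section{Coloring near the end of the path}\label{sec-red}

We use the coloring step of Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM}, essentially in the form of~\cite[Definition~3]{DLMP}. The idea of tolerating one bad edge next to $P$ also comes from~\cite{DLMP}.

Let $G$ be a canvas with $\ell\ge1$ and $\delta(p_0)\ge5$. Assume that either $G$ has no bad edge, or $\ell=1$ and $G$ has exactly one bad edge, with an end adjacent to $p_1$. Write the outer walk as $p_\ell\ldots p_0v_1v_2\ldots$, and suppose that $v_1$ is free. Let $j=1$ if $v_1$ is a $3$-vertex, let $j=2$ if $v_1$ is a $4$-vertex and $v_2$ is a $3$-vertex, and let $j=0$ otherwise. The \emph{head} consists of the free vertices among $v_1,\ldots,v_{j+1}$. We call $G$ \emph{tidy} if
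\begin{itemize}
\item[(T1)] neither $p_0$ nor a head vertex is a cut vertex, and no chord is incident with the head; and
\item[(T2)] no vertex lies inside a cycle formed by a subpath of the head and one more vertex.
\end{itemize}

\begin{definition}\label{def-red}
The \emph{reduction} $G'$ of a tidy canvas $G$ is obtained by the first applicable rule below. In {\rm(R3)} and {\rm(R4)}, $\gamma$ is a color in $L(v_{j+1})\setminus L(v_{j+2})$.
\begin{itemize}
\item[\rm(R0)] If $j=0$, delete the edge $p_0v_1$ and erase the color of $p_0$ from $L(v_1)$.
\item[\rm(R1)] Suppose that $v_jv_{j+1}$ is bad, so that $v_{j+2}=p_1$. If $j=1$, color and remove $v_1$ and $v_2$. If $j=2$, choose a set $A$ of two colors in $L(v_3)\setminus L(p_1)$, color $v_2$ outside $A$, remove it, and give $v_3$ the list $A\cup L(p_1)$.
\item[\rm(R2)] If $v_{j+1}$ is not a $4$-vertex or $v_{j+2}$ is not a $3$-vertex, color and remove $v_j$.
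\item[\rm(R3)] If $j=1$, or if $v_1$, $v_2$ and $v_3$ have no common neighbor, color $v_{j+1}$ by $\gamma$, color $v_j$, and remove both.
\item[\rm(R4)] Otherwise, color $v_3$ by $\gamma$, and color $v_1$ so that at least two colors of $L(v_2)$ are used on neither $v_1$ nor $v_3$. Remove $v_1$ and $v_3$, and delete $v_2$.
\end{itemize}
\end{definition}

By (T1), the only outer neighbors of a head vertex are its two neighbors on the outer walk. Hence the colors can be chosen to extend the coloring of $P$ properly. In (R4), three colors are available for $v_1$ and at most two are excluded. Moreover, in (R4) the vertex $v_2$ has degree three by (T2), so it can always be colored last.

When two vertices are colored, (T2) shows that they have at most one common neighbor that is not outer. If it exists, we denote it by $u$. It is adjacent to $v_j$, and so it is within distance three of $p_0$. Every other remaining vertex loses at most one color. The rules now give the following.

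\begin{observation}\label{obs-red}
The reduction $G'$ is a canvas, and each of its colorings extends to $G$. Every new $3$-vertex is $u$ or a head vertex. New bad edges arise only in {\rm(R3)} and {\rm(R4)}, and each of them joins $u$ to a $3$-vertex of $G$.
\end{observation}

Suppose that (R3) or (R4) applies and that $u$ has an outer neighbor $z$ beyond the head. Let $F_z$ be the piece of $G$ split off by $v_juz$; it contains $v_{j+1}$. The edge $uz$ divides $G'$ into the piece $F'_z=F_z\cap G'$, with path $uz$, and the canvas $N_z=G'-(V(F_z)\setminus\{u,z\})$, which contains $P$.

\begin{lemma}\label{lem-bad}
Let $G$ be a canvas with $X=\{x\}$ and $\ell\le1$, in which no $3$-vertex is adjacent to $x$. Let $o\in V(P)$ satisfy $\delta(o)\ge6$. If $G$ has at most one bad edge, and this edge has an end adjacent to $o$, then $G$ is colorable.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum. Deleting any nonempty set of vertices outside $P$ makes $G$ colorable, by minimality or by Theorem~\ref{thm-thom}. By Theorem~\ref{thm-one}(i), there is a bad edge; let $y$ be its end adjacent to $o$. Both ends of this edge have $\delta\ge4$. It can remain bad in a piece only if the path of the piece contains $o$.

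If $\ell=0$, precolor $y$ and apply Theorem~\ref{thm-thom} or~\ref{thm-one}(i) on each side of $oy$. Hence $P=p_0p_1$ with $p_1=o$, and by minimality $p_0$ has degree at least two. No vertex with $\delta\ge2$ is a cut vertex: otherwise we color the side containing $P$ and extend the coloring by Theorem~\ref{thm-thom}, by Theorem~\ref{thm-one}(i), or, if the cut vertex is $o$, by minimality. In particular, $v_1$ is free. Note that $\delta(v_i)\ge5-i$.

Suppose that a chord $vw$, with $v$ in the head, splits off a piece $R$. Some precoloring of $vw$ does not extend to $R$, so $x\in V(R)$. By minimality $w\ne o$, so $R$ has no bad edge. By Theorem~\ref{thm-one}(i), one of $v$ and $w$ has $\delta\le2$. Thus both are free and $vw$ is not bad. One of them, say $t$, is neither a $3$-vertex nor a neighbor of $x$: we take $t=v$ unless $v$ is a $3$-vertex, in which case $v=v_j$, $\delta(w)\ge2$, and we take $t=w$. By Theorem~\ref{thm-one}(ii), $R$ excludes at most one coloring of $vw$ compatible with $x$. Erase from $L(t)$ the color of $t$ in this coloring. If $w$ is adjacent to $x$, also erase the color of $x$ from $L(w)$. Theorem~\ref{thm-thom} now colors $G-(V(R)\setminus\{v,w\})$, and the coloring extends to $R$. This contradiction proves (T1).

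Suppose that a cycle $C$ violates (T2), and choose it with a minimal disk. Color $G$ without the vertices inside $C$. In the disk, remove two consecutive head vertices of $C$, namely $v_2$ and $v_3$ if $C$ has length four. By the choice of $C$, at most one vertex inside is adjacent to both. It is a neighbor of $v_2$, so it is not adjacent to $x$. What remains of $C$ is a single vertex, or an edge at $v_1$ on which $\delta\ge3$. Theorem~\ref{thm-thom} or~\ref{thm-one}(i) extends the coloring, a contradiction. So $G$ is tidy.

All new $3$-vertices of the reduction $G'$ have $\delta\ge2$. By minimality, $G'$ has a new bad edge $uz$; choose it with $F_z$ maximal. If $x\notin V(F_z)$, then every coloring of $v_juz$ extends to $F_z$, by removing $v_j$ and applying Theorem~\ref{thm-thom}. This is impossible, so $x\in V(F_z)$. The piece $F'_z$ has no bad edge, and $N=N_z$ is colorable by Theorem~\ref{thm-thom}. By Theorem~\ref{thm-one}, we conclude that $\delta(u),\delta(z)\le3$ and that exactly one coloring $(\alpha,\beta)$ of $(u,z)$ fails to extend to $F'_z$.

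It remains to color $N$ while avoiding $(\alpha,\beta)$; here we adapt an argument from the proof of~\cite[Lemma~19]{DLMP}. Neither $u$ nor $z$ has a neighbor in $P$, and $z$ is not an end of the bad edge of $G$. By the choice of $z$, the only bad edge of $N$ at $u$ or $z$ is $uz$. If no $4$-vertex of $N$ is adjacent to both, color $(u,z)$ properly and differently from $(\alpha,\beta)$, remove both vertices, and apply Theorem~\ref{thm-thom}.

Otherwise, let $w$ be such a $4$-vertex. Both $w$ and $uz$ are outer in $N$, so one of $uw$ and $zw$ separates the third vertex of the triangle $uzw$ from $P$. The rest of the argument is symmetric in $u$ and $z$, so say it is $uw$. Choose $\eta\in L(z)\setminus\{\alpha,\beta\}$. By Theorem~\ref{thm-thom}, color the side of $uw$ containing $P$ so that $w$ avoids $\eta$. Give $z$ the color $\eta$ unless $u$ has this color, in which case color $z$ in any proper way. The pair $(\alpha,\beta)$ is avoided. Theorem~\ref{thm-thom} extends the coloring to the inside of the triangle (after removing one of its vertices) and to the piece split off by $zw$. Hence $G$ is colorable, a contradiction.
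\end{proof}

\section{Distant precolored vertices}\label{sec-main}

From now on, $\mu(v)=\tau^{11-\delta(v)}$, with $\mu(v)=0$ if $\delta(v)=\infty$.

\begin{definition}
A directed path $Q=q_0\ldots q_k$ is \emph{good} if $\delta\ge3$ on $Q$ and one of the following holds: $k\le1$; or $k=2$ and $\delta(q_1)\ge8$; or $k\ge3$ and $\Phi(Q)\le1$. A canvas is \emph{good} if
\begin{itemize}
\item the vertices of $X$ are pairwise at distance at least $20$;
\item $P$ is null or good, and all $3$-vertices and $4$-vertices have $\delta\ge3$; and
\item either there is no bad edge, or $\ell\le1$ and there is exactly one, with an end $y$ adjacent to a vertex $o\in V(P)$ such that $\delta(o)\ge6$.
\end{itemize}
\end{definition}

Passing to a subgraph does not decrease $\delta$, so a good path remains good.

\begin{theorem}\label{thm-good}
If $G$ is a good canvas and $G-X$ is colorable, then $G$ is colorable.
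\end{theorem}

\begin{proof}
Order canvases by $|X|$, then by the number of free vertices, and then by $|V(G)|+|E(G)|$. Let $G$ be a smallest counterexample. Clearly $X\ne\emptyset$. We use minimality in three ways.
\begin{itemize}
\item[(A)] Deleting any nonempty set of vertices outside $P$ makes $G$ colorable.
\item[(B)] Every smaller good canvas with $\ell\le1$ is colorable, because Theorem~\ref{thm-thom} colors it without $X$.
\item[(C)] Let $x\in X$ and let $\psi$ be a coloring of $G-x$. Then no piece containing $x$ becomes a smaller good canvas when its path is precolored by $\psi$. Indeed, $\psi$ colors this canvas without $X$, so it has a coloring, which combines with $\psi$ to a coloring of $G$. The same applies to a region of $G$ in which some of the boundary vertices are removed with their $\psi$-colors and the others form the path.
\end{itemize}

\begin{claim}\label{cl-conn}
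$G$ is connected, and $P$ is non-null and induced. Every cut vertex with $\delta\ge3$ is an internal vertex of $P$. No chord has $\delta\ge3$ at both ends.
\end{claim}

\begin{proof}
Consider a component disjoint from $P$. If it has a $3$-vertex or a $4$-vertex, precolor that vertex and use (B). Otherwise, the component may be redrawn with any vertex outer. If it has a vertex with $\delta\ge3$, use (B) again. If not, it contains only one vertex of $X$, and Theorem~\ref{thm-thom} applies. So the component is colorable. By (A), $G$ is connected and $P$ is non-null. An edge outside $P$ with both ends in $P$ is properly colored, and could be deleted.

Any other cut vertex with $\delta\ge3$ would give a nontrivial good piece with a path of length zero, contrary to (A) and (B). The same argument excludes a chord with $\delta\ge3$ that avoids the internal vertices of $P$. Finally, such a chord $p_iw$ with $0<i<\ell$ divides $G$ into two pieces with the good paths $p_0\ldots p_iw$ and $wp_i\ldots p_\ell$. One of them meets $X$, contrary to (C).
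\end{proof}

In particular, if there is a bad edge, then $oy$ continues $P$ along the outer walk. In this case let $P^+=P+oy$, and otherwise let $P^+=P$.

\begin{claim}\label{cl-far}
We have $\delta\ge7$ on $P$. If $\ell\ge3$, then $\delta(p_1)\ge10$ and $\delta(p_0)\ge9$.
\end{claim}

\begin{proof}
For $\ell\ge2$ this follows from the definition, since $\Phi(P)\le1$ gives $\delta(p_i)\ge11$ for $2\le i<\ell$. Let $\ell\le1$, and suppose that a shortest path $T$ from $P^+$ to $X$ has length at most six. Let $x\in X$ be its end. By Theorem~\ref{thm-one}(i) or Lemma~\ref{lem-bad}, $G-(X\setminus\{x\})$ has a coloring $\psi$.

Cut $G$ open along $T$, starting from the outer face, so that each vertex of $T-x$ is split in two. Then $P^+$ and the two copies of $T$ form a path $P'$ of length at least six on the outer boundary. Precolor $P'$ by $\psi$ and replace $X$ with $X\setminus\{x\}$. The new canvas has no bad edge.

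We can direct $P'$ so that $\Phi(P')$ counts only $x$, at most two copies of vertices at each distance $1,\ldots,5$ from $x$, and at most one at distance $6$. A vertex at distance $i$ from $x$ is at distance at least $20-i$ from $X\setminus\{x\}$. Therefore, in the new canvas,
\[\Phi(P')\le\tau^{-9}\bigl(1+2(\tau+\cdots+\tau^5)+\tau^6\bigr)<72/76.\]
So the new canvas is good and smaller, and $\psi$ colors it without $X\setminus\{x\}$. It thus has a coloring, which is also a coloring of $G$.
\end{proof}

\begin{claim}\label{cl-short}
Let $C$ be a cycle of length at most four such that $\delta\ge3$ on $C$ and $\delta\ge4$ on two consecutive vertices of $C$. Then no vertex lies inside $C$.
\end{claim}

\begin{proof}
Take a counterexample with a minimal disk. At most one vertex inside is adjacent to both of the two consecutive vertices. Color $G$ without the inside of $C$ by (A), and remove these two vertices from the disk. With the rest of $C$ as its path, the disk becomes a good canvas, and (B) extends the coloring.
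\end{proof}

If $\ell=0$, we could precolor a neighbor of $p_0$ on the outer walk ($y$, if there is a bad edge) and use (B). So $\ell\ge1$. If there is a bad edge, choose the labels so that $o=p_1$. The vertex $p_0$ has degree at least two, as otherwise $G-p_0$ would be a smaller counterexample. By Claims~\ref{cl-conn}--\ref{cl-short}, $v_1$ is free, $\delta\ge4$ on the head, and $G$ is tidy.

Let $G'$ be the reduction of $G$. It is not colorable. Its $3$-vertices and $4$-vertices have $\delta\ge3$, so it is good unless it has a new bad edge.

\begin{claim}\label{cl-pinch}
Suppose that {\rm(R3)} or {\rm(R4)} applies, and let $z$ be an outer neighbor of $u$ beyond the head, with $\delta(z)\ge3$. Assume that $z$ is free, or that $\ell\ge2$ and $z=p_\ell$. Then $F_z$ contains a vertex of $X$ within distance five of $u$.
\end{claim}

\begin{proof}
By (A), color $G-(V(F_z)\setminus\{v_j,u,z\})$. Remove $v_j$ from $F_z$, obtaining a canvas with path $uz$. Its only possible bad edge is $v_{j+1}v_{j+2}$, and $v_{j+1}$ is adjacent to $u$. If the claim fails, this canvas is good, with $u$ in the role of $o$, and (B) extends the coloring.
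\end{proof}

\begin{claim}\label{cl-long}
$\ell\ge3$.
\end{claim}

\begin{proof}
Suppose that $\ell\le2$. We first show that $G'-X$ is colorable. Otherwise $\ell=2$ and $G'-X$ contains an obstruction $K$. By Lemma~\ref{lem-known}(b), $\delta\ge6$ on $K$. So $K$ has no bad edge by Claim~\ref{cl-pinch}, and it consists of $P$ and a $3$-vertex $w$ adjacent to all of $P$. If $w=u$, this contradicts Claim~\ref{cl-pinch} with $z=p_2$. Otherwise $w$ is outer in $G$, and the chord $p_1w$ contradicts Claim~\ref{cl-conn}.

Let $\psi$ be a coloring of $G'-X$, extended to $G-X$ with the colors chosen in the reduction. By minimality, $G'$ is not good, so it has a new bad edge $uz$. By Claim~\ref{cl-pinch}, some $x\in X\cap V(F_z)$ is within distance $5$ of $u$, and hence within distance $7$ of $v_1$ and $8$ of $p_0$. By (B), every coloring of $N_z$ extends to $F'_z$. So $N_z$ is not colorable.

Let $t=v_j$ in (R3) and $t=v_1$ in (R4). Put $t$ back into $N_z$, and return its color to the lists from which it was erased. Then $u$ is no longer a $3$-vertex. Precolor by $\psi$ the path $P'$ formed by $P^+$ and $p_0v_1\ldots t$, directed towards $t$. The resulting canvas $N^+$ has no bad edge and is not colorable, while $\psi$ colors $N^+-X$.

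Since $x\notin V(N^+)$, in $N^+$ we have $\delta(p_0)\ge12$ and $\delta(v_1)\ge13$. If $P'$ has length two, its middle vertex is $p_0$. Otherwise, $\Phi(P')$ counts no vertices other than $p_0$ and $v_1$, so
\[\Phi(P')\le\tau^{-1}+\tau^{-2}=1.\]
Thus $N^+$ is a smaller counterexample.
\end{proof}

By Claims~\ref{cl-far} and~\ref{cl-long}, we have $\delta(u)\ge6$ if $u$ exists. By Claim~\ref{cl-pinch}, $G'$ is good. Hence $G'-X$ is not colorable, and it contains an obstruction $K$; let $W$ be its rim. Rule (R0) does not change the colorings and $G$ has no bad edge, so the rule applied was (R2), (R3) or (R4). Let $Z=V(G)\setminus V(G')$.

Fix $x\in X$ and a coloring $\psi$ of $G-x$. We show that wherever $x$ lies, we get a contradiction with (C). We apply Section~\ref{sec-weight} to $K$, with $\delta$ measured in $G$.

Suppose that $x$ lies in an inner face of $K$. By Lemma~\ref{lem-weight}(b), it lies inside a light cycle $C$, on which $\delta\ge4$. By Claim~\ref{cl-short}, $C$ has length at least five. Hence $C-v$ is a good path for some $v\in V(C)$. Removing $v$ from the disk bounded by $C$ gives a good canvas, contrary to (C).

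So $x$ lies in the outer face of $K$. \emph{Mark} the ends of $W$, and also the free vertices of $W$ that are outer in $G$ or have a neighbor in $Z$. The marked vertices cut $W$ into spans. By \eqref{eq-rim} and Claim~\ref{cl-far}, every span $Q$ has $\Phi(Q)\le1$, its internal vertices have $\delta\ge10$, and
\begin{equation}\label{eq-nine}
\text{every $4$-vertex or $5$-vertex of $K$ on $W$ has $\delta\ge9$.}
\end{equation}
In particular, all spans are good.

For a marked vertex $c$, let $c^*=c$ if $c$ is outer in $G$, and otherwise let $c^*$ be a neighbor of $c$ in $Z$. By planarity, the vertices $c^*$ occur along the outer walk of $G$ in the order of the vertices $c$ on $W$. A span $Q$ between consecutive marked vertices $c$ and $c'$ therefore determines a region of $G$, bounded by the walk $c^*Qc'^*$ and the outer walk from $c^*$ to $c'^*$. These regions cover the part of $G$ drawn in the outer face of $K$. Choose $Q$ so that its region $R$ contains $x$. The canvases that we form from $R$ are smaller than $G$, because $K$ has a free vertex and no vertex of $K$ is free in them.

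If $c$ is not outer and $Q$ has length at least two, then $\Phi(c^*Q)$ counts just the internal vertices of $Q$. None of them is $p_1$, so $c^*Q$ is good by \eqref{eq-rim}. If $c$ is not outer, $c\ne u$ and $Q$ is an edge, then $c^*Q$ is good by~\eqref{eq-nine}.

\medskip\noindent
\textbf{Case 1: $c'$ is outer in $G$.}
With its original lists, $R$ is a piece of $G$. Its path is $Q$ if $c$ is outer, and $c^*Q$ otherwise. This path is good unless $Q$ is the edge $uc'$, which Claim~\ref{cl-pinch} excludes. This contradicts (C).

\medskip\noindent
\textbf{Case 2: $c'$ is not outer in $G$.}
The outer walk from $c^*$ to $c'^*$ now uses only $p_0$ and head vertices. Precolor $Q$ by $\psi$, and remove the vertices of $Z\cap V(R)$ with their $\psi$-colors. Unless the rule was (R4) and $u\in V(R)\setminus V(Q)$, all free vertices keep at least three colors. The only possible $3$-vertices are then $v_1$ and $u$, and they are not adjacent. This contradicts (C).

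Hence the rule was (R4) and $u\in V(R)\setminus V(Q)$. Then $R$ contains $v_1$, $v_2$ and $v_3$, so $c'^*=v_3$, and either $c=p_0$ or $c^*=v_1$. If $c^*=v_1$, precolor the good path $v_1Q$ and remove only $v_2$ and $v_3$. The only possible $3$-vertex is $u$, and we again contradict (C).

We are left with $c=p_0$. All neighbors of $v_1$ and $v_2$ belong to $R$, and $p_0$ is their only neighbor on $Q$. Precolor $Q$ by $\psi$, and perform (R4) in $R$ with $\psi(v_3)$ in place of $\gamma$. This gives a good canvas $R'$. It is not colorable, since a coloring would extend to $R$ and combine with $\psi$. By minimality, $R'-X$ contains an obstruction $K'$ with path $Q$. Some free vertex of $K'$ is adjacent to $v_1$, as otherwise $\psi$ would color $K'$.

Locate $x$ once more as above, now inside $R$, with $K'$ and $Q$ in place of $K$ and $P$. Lemma~\ref{lem-weight} and the bounds on spans apply, since $\Phi(Q)\le1$ and the internal vertices of $Q$ have $\delta\ge10$. Case~1 cannot occur, because $p_0$ is the only marked vertex that is outer in $G$. The last possibility of Case~2 cannot occur either. It requires all neighbors of $v_1$ to lie in the region of a span that contains none of them except $p_0$, whereas $v_1$ has a free neighbor in $K'$. Every other possibility contradicts (C), and the proof is complete.
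\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Draw $G$ in the plane and shrink the lists outside $X$ to size five. With $P$ null, this is a good canvas. The graph $G-X$ is colorable by Theorem~\ref{thm-thom}, so $G$ is colorable by Theorem~\ref{thm-good}.
\end{proof}

\end{document}
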